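# The e-Partitioning Principle in three equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** The e-Partitioning Principle of Goeman, de Heide and Solari characterizes false discovery rate (FDR) control by e-values. We prove it at full strength, from the definitions, by one chain of three equivalences. This shortens the known proofs, although the saving over the shortest of them is one of presentation. We then give two obstructions to a deeper simplification: the e-values used in the proof are forced, and none of the four elementary facts it uses can be dropped. Finally, we give a short proof of a stronger form of the principle for arbitrarily dependent e-values, due to Sun and Wang. Their proof relies on the axiom of choice; ours uses a supporting hyperplane and nested compact sets.

## 1. The theorem and previous work

Let $M$ be a set of probability measures on a measurable space $\Omega$, let $H_1,\dots,H_m\subseteq M$ be hypotheses, and fix $\alpha>0$. For $P\in M$ and $R,S\subseteq[m]=\{1,\dots,m\}$, put

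$$N_P=\{i:P\in H_i\},\qquad H_S=\{P\in M:N_P=S\},\qquad \mathrm{FDP}_S(R)=\frac{|R\cap S|}{|R|\vee1}.$$

A *procedure* $\mathcal R$ is a measurable map assigning to each outcome a collection of subsets of $[m]$. It *controls FDR at level $\alpha$* if

$$\mathbb E_P\Big[\max_{R\in\mathcal R}\mathrm{FDP}_{N_P}(R)\Big]\le\alpha\qquad\text{for all }P\in M,\tag{1}$$

where an empty maximum is $0$.

From now on, $S$ ranges over the nonempty subsets of $[m]$. A *suite* is a family $E=(e_S)_S$ of $[0,\infty]$-valued random variables with $\mathbb E_Pe_S\le1$ whenever $P\in H_S$. Its *e-partitioning procedure* is

$$\mathcal R_\alpha(E)=\{R\subseteq[m]:\mathrm{FDP}_S(R)\le\alpha e_S\text{ for all }S\}.$$

Inclusions and inequalities are meant at every outcome, and families are compared coordinatewise. A *witness* for $\mathcal R$ is a suite $E$ with $\mathcal R\subseteq\mathcal R_\alpha(E)$.

**Theorem 1 (e-Partitioning Principle [1]).** *A procedure $\mathcal R$ controls FDR at level $\alpha$ if and only if $\mathcal R\subseteq\mathcal R_\alpha(E)$ for some suite $E$.*

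### Known proofs

Theorem 1 is due to Goeman, de Heide and Solari [1]. Xu, Fischer and Ramdas [2] obtained a parallel result, and the merged paper [3] treats general expected losses. The proofs in [1, 3] first bound the FDR of $\mathcal R_\alpha(E)$, which covers its subcollections. For the converse they define the normalized worst-case loss, check that it is a suite, and check that its procedure contains $\mathcal R$.

The shortest self-contained proof I know is that of Bai and Ramdas [4, §2.2], given for general decision problems. It bounds the loss of $\mathcal R$ directly and then proves the converse as above. Koning [5] observes that the underlying structure is order-theoretic and rests on monotonicity of validity. Certifying decisions by bounding their losses with e-values goes back to Grünwald [6].

The authors of [1] call their witness "rather circular", since it is the procedure's own loss. For procedures whose inputs are arbitrarily dependent e-values, Sun and Wang [7, Theorem 5.1] prove a stronger statement. The witness can be taken to consist of weighted means of the inputs, and the resulting procedure can be taken to be admissible. They note that this result relies on the axiom of choice.

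### What is new, and where this paper falls short

1. **Section 2** proves both directions of Theorem 1 at once. Unlike [1, 3], it never estimates the FDR of $\mathcal R_\alpha(E)$. Unlike [1, 3, 4], it needs no separate check that the constructed procedure contains $\mathcal R$. However, it uses the same witness and the same elementary facts, and its viewpoint is that of [5]. **It is a shorter arrangement of the known argument. I have not found a proof simpler in substance than that of [4].**

2. **Section 3** proves that no other witness works in general, and that none of the elementary facts can be dropped. I have not seen these two propositions stated elsewhere.

3. **Section 4** proves the Sun–Wang form, with admissibility understood as maximality under inclusion. The statement is theirs, and the first step adapts an argument of Clerico [9]. The contribution is the second step, which obtains maximality without a principle such as Zorn's lemma.

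Section 2 does not depend on the later sections.

## 2. Proof of Theorem 1

Put $L_S=\max_{R\in\mathcal R}\mathrm{FDP}_S(R)/\alpha$ and $L=(L_S)_S$. Then

$$
\begin{aligned}
\mathcal R\text{ controls FDR at level }\alpha
&\iff L\text{ is a suite}\\
&\iff L\le E\text{ for some suite }E\\
&\iff \mathcal R\subseteq\mathcal R_\alpha(E)\text{ for some suite }E.
\end{aligned}
$$

The first equivalence is (1) divided by $\alpha$, the case $N_P=\emptyset$ imposing no condition. The second holds because $L\le L$ and expectation is monotone. The third holds because a maximum is at most $e_S$ exactly when each of its terms is. ∎

Each $L_S$ is measurable, being a function of the finite-valued map $\mathcal R$. Taking $\mathcal R=\{\mathbf R\}$ gives the version for a single random rejection set $\mathbf R$ [1, Corollary 1].

The third equivalence holds for each $E$ separately, and we record it for later use:

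$$\mathcal R\subseteq\mathcal R_\alpha(E)\iff L\le E.\tag{2}$$

## 3. Two obstructions to further simplification

One might try to simplify the proof by finding an easier witness or by using fewer of its ingredients. The next two propositions rule out these options. They are not lower bounds on proof length in a formal system.

### The witness is forced

**Proposition 2.** *Let $m\ge1$ and $0<\alpha<1$. There is a testing problem on a finite sample space, and a procedure controlling FDR at level $\alpha$, whose only witness is $L$. This procedure takes every collection of subsets of $[m]$ as a value.*

*Proof.* Let $\Omega$ be the set of all collections of subsets of $[m]$, and let $\mathcal R(\omega)=\omega$. Let $U$ be the uniform law on $\Omega$. Put

$$q=\tfrac12\min(\alpha,1-\alpha),\qquad a_S=\alpha-q\,\mathbb E_U[\alpha L_S].$$

Since $0\le\alpha L_S\le1$, we have $0<a_S\le\alpha<1-q$. Hence

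$$P_S=qU+a_S\,\delta_{\{S\}}+(1-q-a_S)\,\delta_{\{\emptyset\}}$$

is a probability measure giving positive mass to every outcome. These measures are distinct, because $P_S$ gives the outcome $\{S\}$ more mass than $P_T$ does for $T\ne S$.

Let $M$ consist of the measures $P_S$, and let $H_i=\{P_S:i\in S\}$. Then $H_S=\{P_S\}$. The function $\alpha L_S$ equals $1$ at the outcome $\{S\}$ and $0$ at the outcome $\{\emptyset\}$, so

$$\mathbb E_{P_S}[\alpha L_S]=q\,\mathbb E_U[\alpha L_S]+a_S=\alpha.$$

Thus $\mathcal R$ controls FDR at level $\alpha$. If $E$ is any witness, then $e_S-L_S\ge0$ by (2), while $\mathbb E_{P_S}[e_S-L_S]\le0$. Every outcome has positive mass, so $e_S=L_S$ everywhere. ∎

In particular, consider any formula that computes a witness from $m$, $\alpha$ and the reported collection, and works in every model. It must agree with the formula for $L$ at every collection.

### No ingredient can be dropped

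Replace the maximum in (1) by a map $\sigma$ from finite subsets of $[0,1]$ to $[0,1]$. Replace each expectation, both in (1) and in the definition of a suite, by a $[0,\infty]$-valued functional $\rho$. The proof in Section 2 uses only these properties:

- **(a)** $a\le\sigma(A)$ for every $a\in A$.
- **(b)** $\sigma(A)\le t$ for every upper bound $t\ge0$ of $A$.
- **(c)** $X\le Y$ implies $\rho(X)\le\rho(Y)$.
- **(d)** $\rho(cX)=c\rho(X)$ for $0\le c<\infty$, with $0\cdot\infty=0$.

**Proposition 3.** *Let $0<\alpha<1$. For each of (a)–(d), there is an instance in which the other three hold and the equivalence in Theorem 1 fails.*

*Proof.* Take $m=1$, $\Omega=\{1,2\}$ and $M=H_1=\{P\}$. Let $\mathcal R(1)=\{\{1\}\}$ and $\mathcal R(2)=\{\emptyset\}$. A witness is now a nonnegative function $e$ with $e(1)\ge1/\alpha$ and $\rho(e)\le1$. Each row below satisfies the three properties that are not dropped.

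| Dropped | $\sigma$ | $\rho(X)$ | Left side of (1) | Witness |
|---|---|---|---|---|
| (a) | $0$ | $X(1)$ | $0$ | none |
| (b) | $1$ | $X(2)$ | $1$ | $(1/\alpha,0)$ |
| (c) | $\max$ | $X(1)\mathbf 1\{X(2)=0\}$ | $1$ | $(1/\alpha,1)$ |
| (d) | $\max$ | $\min(X(1),1)$ | $1$ | $(1/\alpha,0)$ |

In the first row, (1) holds and there is no witness. In the other rows, there is a witness and (1) fails. ∎

## 4. The principle with weighted-mean witnesses

Let $\Omega=[0,\infty]^m$, let $M$ consist of all Borel laws on $\Omega$, and let $H_i=\{P:\mathbb E_Px_i\le1\}$. Call a procedure *valid* if it controls FDR at level $\alpha$ in this model. Since $\mathrm{FDP}_S(R)$ increases with $S$, this is the same as FDR control for arbitrarily dependent input e-values.

A *weight system* $\lambda$ assigns to each $S$ a probability vector $\lambda^S$ indexed by $\{0\}\cup S$. The weight systems form a compact subset $\Lambda$ of a Euclidean space. Following [7], put

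$$
A_S^\lambda(x)=
\begin{cases}
\lambda_0^S+\sum_{i\in S}\lambda_i^Sx_i&\text{if }x_i<\infty\text{ for all }i\in S,\\
\infty&\text{otherwise,}
\end{cases}
\qquad \mathcal C_\lambda=\mathcal R_\alpha(A^\lambda).
$$

Under $P\in H_S$, the coordinates in $S$ are almost surely finite and have means at most $1$. So $A^\lambda$ is a suite, and $\mathcal C_\lambda$ is valid by Theorem 1.

**Theorem 4 (Sun and Wang [7]).** *Every valid procedure $\mathcal R$ is contained in some $\mathcal C_\lambda$. Moreover, $\lambda$ can be chosen so that no valid procedure properly contains $\mathcal C_\lambda$.*

Sun and Wang define admissibility through a weaker dominance relation. They show separately that, for $0<\alpha<1$, it is equivalent to maximality under inclusion [7, Proposition 2.7]. We neither use nor reprove that equivalence.

We use two textbook facts. First, a finite concave function $V$ on a convex subset of $\mathbb R^d$ has a supergradient at every interior point $u^0$: a vector $g$ with $V(u)\le V(u^0)+g\cdot(u-u^0)$ throughout the domain [10, Theorem 23.4]. Second, a decreasing sequence of nonempty compact subsets of $\mathbb R^d$ has nonempty intersection.

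*Proof.* **Step 1: containment.** We adapt the concave-envelope argument that Clerico [9] gave for Wang's theorem on merging e-values [8].

Fix $S$. For $u\in[0,\infty)^S$, define

$$V(u)=\sup\{\mathbb E_PL_S:\ P\text{ finitely supported},\ \mathbb E_Px_i\le u_i\text{ for all }i\in S\}.$$

The point mass at $0$ is always allowed, so $0\le V\le1/\alpha$. Mixing two laws shows that $V$ is concave. A law allowed at $u=\mathbf 1$ has $S\subseteq N_P$, so $\mathbb E_PL_S\le\mathbb E_PL_{N_P}\le1$. Hence $V(\mathbf 1)\le1$, and a supergradient $(\lambda_i^S)_{i\in S}$ at $\mathbf 1$ gives

$$0\le V(u)\le1+\sum_{i\in S}\lambda_i^S(u_i-1)\qquad\text{for all }u\in[0,\infty)^S.$$

Letting one coordinate $u_i$ tend to infinity shows that $\lambda_i^S\ge0$. Taking $u=0$ shows that $\lambda_0^S:=1-\sum_{i\in S}\lambda_i^S\ge0$. So $\lambda^S$ is a probability vector.

If $x_i<\infty$ for all $i\in S$, the point mass at $x$ gives

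$$L_S(x)\le V\big((x_i)_{i\in S}\big)\le A_S^\lambda(x).$$

Otherwise $A_S^\lambda(x)=\infty$. Doing this for each $S$ yields $L\le A^\lambda$, so $\mathcal R\subseteq\mathcal C_\lambda$ by (2).

**Step 2: maximality.** We add constraints greedily, as in the usual proof of Lindenbaum's lemma for a countable language. For $x\in\Omega$ and $R\subseteq[m]$, let

$$F(x,R)=\{\lambda\in\Lambda:R\in\mathcal C_\lambda(x)\}.$$

This set is closed, because each defining constraint is either vacuous or a weak linear inequality in $\lambda$. Let $\Lambda_0\subseteq\Lambda$ be the intersection of all $F(x,R)$ with $R\in\mathcal R(x)$. It is compact, and it is nonempty by Step 1.

Call $x$ *rational* if each coordinate is rational or infinite. List all pairs $(x,R)$ with $x$ rational as $(x^n,R^n)$, $n\ge1$, and write $F_n=F(x^n,R^n)$. Define

$$
\Lambda_n=
\begin{cases}
\Lambda_{n-1}\cap F_n&\text{if this set is nonempty,}\\
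\Lambda_{n-1}&\text{otherwise.}
\end{cases}
$$

Take $\lambda\in\bigcap_n\Lambda_n$. Since $\lambda\in\Lambda_0$, we have $\mathcal R\subseteq\mathcal C_\lambda$.

Suppose that a valid procedure $\mathcal G$ contains $\mathcal C_\lambda$. By Step 1, there is a weight system $\mu$ with

$$\mathcal C_\lambda\subseteq\mathcal G\subseteq\mathcal C_\mu.$$

Thus $\mu$ belongs to every $F(x,R)$ that contains $\lambda$. Each $\Lambda_n$ is an intersection of such sets, so $\mu\in\Lambda_n$ for all $n$.

If $\mu\in F_n$, then $\Lambda_{n-1}\cap F_n$ is nonempty, and therefore $\lambda\in\Lambda_n\subseteq F_n$. This shows that $\mathcal C_\mu(x)\subseteq\mathcal C_\lambda(x)$ at every rational $x$.

Now let $x$ be arbitrary and let $R\in\mathcal C_\mu(x)$. Take rational points $y^k\downarrow x$ with the same infinite coordinates as $x$. The weights are nonnegative, so

$$R\in\mathcal C_\mu(y^k)\subseteq\mathcal C_\lambda(y^k).$$

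Since $A_S^\lambda(y^k)\to A_S^\lambda(x)$ for every $S$, it follows that $R\in\mathcal C_\lambda(x)$. Hence $\mathcal C_\mu\subseteq\mathcal C_\lambda$, and so $\mathcal G=\mathcal C_\lambda$. ∎
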